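\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
{\large\bf A Nash-type inequality and minimal decay regularity\\ for compressible Euler-Maxwell equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
The damped Euler-Maxwell equations dissipate high frequencies very weakly. Xu, Mori and Kawashima proved that small $H^3\cap L^1$ perturbations of a constant equilibrium nevertheless decay in $L^2(\R^3)$ at the rate $(1+t)^{-3/4}$. We give a short proof of their theorem. The physical energy, corrected by two known cross terms, is a Lyapunov functional for the nonlinear system at the $L^2$ level, and a Nash-type inequality turns its dissipation into a closed differential inequality. The argument needs no Duhamel formula, no estimate for derivatives of products and no bootstrap. It also removes the smallness assumption on the $L^1$ norm.
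\end{abstract}

\section{Introduction}
The Euler-Maxwell equations describe a gas of electrons that moves through a uniform background of ions and interacts with its own electromagnetic field, see \cite{MRS}. When collisions are modelled by friction and the physical parameters are normalized, the isentropic system in $\R^3$ is
\begin{equation}\label{EM}
\left\{\begin{array}{l}
\partial_t n+\dv(nu)=0,\\
\partial_t(nu)+\dv(nu\otimes u)+\nabla p(n)=-n(E+u\times B)-nu,\\
\partial_tE-\nabla\times B=nu,\\
\partial_tB+\nabla\times E=0.
\end{array}\right.
\end{equation}
Here $n>0$ and $u$ are the electron density and velocity, $(E,B)$ is the electromagnetic field, and the pressure $p$ is smooth with $p'>0$ on $(0,\infty)$. Fix an ion density $n_\infty>0$ and a vector $B_\infty\in\R^3$. We write $w=(n,u,E,B)$ and study solutions near the equilibrium $w_\infty=(n_\infty,0,0,B_\infty)$. The initial data $w_0$ are subject to
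\begin{equation}\label{con}
\dv E_0=n_\infty-n_0,\qquad \dv B_0=0,
\end{equation}
and these relations are preserved by (\ref{EM}).

The solutions in question were constructed by Ueda, Wang and Kawashima \cite{UWK}: there is $\varepsilon_0>0$ such that, if (\ref{con}) holds and $I_0:=\|w_0-w_\infty\|_{H^3}\le\varepsilon_0$, then (\ref{EM}) has a unique global solution with
\begin{equation}\label{exist}
\left\{\begin{array}{l}
w-w_\infty\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2),\\[1mm]
\sup_{t\ge0}\|w(t)-w_\infty\|_{H^3}\le CI_0.
\end{array}\right.
\end{equation}
This is the only result on (\ref{EM}) that our proof takes from the literature.

To discuss decay, we pass to the variables
$$\rho=n-n_\infty,\qquad m=nu,\qquad h=B-B_\infty,\qquad z=(\rho,m,E,h),$$
and put $\kappa=p'(n_\infty)$ and $W=\kappa\nabla\rho+n_\infty E$. Then (\ref{EM})-(\ref{con}) become
\begin{equation}\label{sys}
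\left\{\begin{array}{l}
\partial_t\rho+\dv m=0,\\
\partial_tm+W+m+m\times B_\infty=F,\\
\partial_tE-\nabla\times h=m,\\
\partial_th+\nabla\times E=0,\\
\dv E=-\rho,\qquad \dv h=0,
\end{array}\right.
\end{equation}
where $F=\dv Q+R$ with
$$Q=-\frac{m\otimes m}{n}-\big(p(n)-p(n_\infty)-\kappa\rho\big)I,\qquad R=-\rho E-m\times h.$$
Each of these terms is quadratic and contains a factor $\rho$ or $m$. Thus, as long as $|\rho|\le n_\infty/2$,
\begin{equation}\label{quad}
|Q|+|R|\lesssim|z|\,|(\rho,m)|.
\end{equation}

For the linearized system ($F=0$), the mode of frequency $\xi$ decays like $e^{-c\eta(\xi)t}$, where
$$\eta(\xi)=\frac{|\xi|^2}{(1+|\xi|^2)^2},$$
see Duan \cite{D} and Ueda and Kawashima \cite{UK}. Low frequencies give the heat rate $(1+t)^{-3/4}$ for $L^1$ data, which is customarily called the optimal rate. Since $\eta$ also vanishes at infinity, high frequencies decay only at the cost of derivatives. For this reason the first nonlinear results \cite{D,UK} assumed at least six derivatives. Tan, Wang and Wang \cite{TWW} used an energy and interpolation method to treat data that are small in $H^5$ and merely bounded in $L^1$.

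Xu, Mori and Kawashima \cite[Theorem 1.2]{XMK} then obtained the optimal rate for data small in $H^3\cap L^1$. In their terminology, the \textit{minimal decay regularity} does not exceed the regularity used for existence. Their proof starts from a pointwise Duhamel inequality in Fourier space and splits the nonlinear contribution into six pieces. These are bounded by an $L^p$-$L^q$-$L^r$ estimate, product estimates of order up to three and the time-integrated $H^3$ dissipation, and a continuity argument closes the proof. Xu and Kawashima \cite{XK} later reached the critical Besov regularity $5/2$ with a frequency-localized decay inequality.

Our aim is a simpler proof of the theorem of \cite{XMK}. In a quadratic energy, the term $\dv Q$ costs a derivative. In the \textit{exact} physical energy it costs nothing. The cross terms that recover the dissipation of $(\rho,E,h)$ see $F$ only in $H^{-1}$, where (\ref{quad}) is enough. We therefore obtain a Lyapunov inequality at the $L^2$ level with no error term. Its dissipation controls $\int\eta|\hat z|^2d\xi$, and the loss of regularity is handled once, by the following inequality.

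\begin{thm}[Nash-type inequality]\label{thm1}
Let $f\in H^{3/2}(\R^3)$ and $M>0$ satisfy
$$\|f\|_{H^{3/2}}\le M,\qquad \int_{|\xi|\le\lambda}|\hat f|^2d\xi\le M^2\lambda^3\quad(0<\lambda\le1).$$
Then, with an absolute constant $C$,
\begin{equation}\label{nash}
\|f\|_{L^2}^{10/3}\le CM^{4/3}\int_{\R^3}\eta(\xi)|\hat f(\xi)|^2d\xi.
\end{equation}
\end{thm}

The decay result reads as follows. It contains \cite[Theorem 1.2]{XMK}, where $I_1$ is required to be small.

\begin{thm}\label{thm2}
There are constants $\varepsilon_1,C>0$, depending only on $n_\infty$, $B_\infty$ and $p$, with the following property. Let $w_0-w_\infty\in H^3\cap L^1$ satisfy (\ref{con}) and $I_0\le\varepsilon_1$, and set $I_1:=I_0+\|w_0-w_\infty\|_{L^1}$. Then the solution (\ref{exist}) obeys
\begin{equation}\label{decay}
\|w(t)-w_\infty\|_{L^2}\le CI_1(1+t)^{-3/4},\qquad t\ge0.
\end{equation}
\end{thm}

\begin{rem}
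Besides the smoothness needed to differentiate the functionals below, the proof uses only that $z$ stays small in $L^\infty$ and bounded in $H^{3/2}$. It therefore applies equally to the small solutions in $B^{5/2}_{2,1}$ of \cite{X,XXK}, whose decay was proved in \cite{XK}.
\end{rem}

\begin{rem}
The individual tools have earlier sources. The energy identity is classical. The two cross terms, with their weights, are those of \cite{UK}, also used in \cite{XMK}, integrated over $\xi$. Theorem \ref{thm1} adapts the argument of Nash \cite{N}, which also underlies Schonbek's Fourier splitting \cite{S}. Corrected $L^2$ entropies are combined with Nash's inequality for linear kinetic equations in \cite{BDMMS}. Propagating a low-frequency norm and interpolating is the method of \cite{GW,SS}, and interpolating also against a bounded higher norm goes back to \cite{SG}. Both devices are applied to (\ref{EM}) in \cite{TWW}, with quadratic energies containing at least two derivatives. A related Lyapunov argument for the Navier-Stokes-Maxwell system appears in \cite{HIS}. The simplification here comes from running this scheme on the physical energy, with no derivatives at all.
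\end{rem}

\textbf{Notations}. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^3)$. The Fourier transform is unitary, with $\widehat{\nabla f}=i\xi\hat f$. We set $\Lambda=(1-\Delta)^{1/2}$ and $\|f\|_{H^s}=\|\Lambda^sf\|$, and $P_\lambda$ is the Fourier projection onto $\{|\xi|\le\lambda\}$. In Sect.~\ref{sec3}, the constants $c,C>0$ and those implicit in $\lesssim$ and $\approx$ depend only on $n_\infty$, $B_\infty$ and $p$.

Theorem \ref{thm1} is proved in Sect.~\ref{sec2} and Theorem \ref{thm2} in Sect.~\ref{sec3}. The Appendix records the $L^p$-$L^q$-$L^r$ estimate of \cite{XMK}, which is not used elsewhere.

\section{The proof of the Nash-type inequality}\label{sec2}
\begin{proof}[Proof of Theorem \ref{thm1}]
Assume $f\ne0$, and let $0<\lambda\le1$. By the two hypotheses, each of the regions $|\xi|\le\lambda$ and $|\xi|\ge1/\lambda$ contributes at most $M^2\lambda^3$ to $\int|\hat f|^2d\xi$. Between them we have $1/\eta(\xi)=(|\xi|+|\xi|^{-1})^2\le4\lambda^{-2}$. Hence
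$$\|f\|^2\le2M^2\lambda^3+4\lambda^{-2}\int\eta|\hat f|^2d\xi.$$
Take $\lambda^3=\|f\|^2/(4M^2)$, which is less than $1$ because $\|f\|\le M$. Then $\lambda^2\|f\|^2\le8\int\eta|\hat f|^2d\xi$, and this is (\ref{nash}).
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec3}
Let $\delta\le\min\{1,n_\infty/2\}$ be a positive constant, to be fixed in Step 2 below; the constants in that step do not depend on it. Recall that $m=n_\infty u+\rho u$ and that $H^2$ is an algebra embedded in $L^\infty$. By (\ref{exist}), if $\varepsilon_1\le\min\{1,\varepsilon_0\}$ is small enough, then $z\in C^1([0,\infty);H^2)$ and
\begin{equation}\label{bounds}
\|z(t)\|_{L^\infty}\le\delta,\qquad \|z(t)\|_{H^{3/2}}\lesssim I_0\qquad(t\ge0).
\end{equation}
In particular $n\approx1$, (\ref{quad}) holds, and $|z|\approx|w-w_\infty|$ pointwise.

\subsection{Energy method at the $L^2$ level}
\begin{prop}\label{prop1}
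There is a $C^1$ function $\mathcal E(t)\approx\|z(t)\|^2$ such that
\begin{equation}\label{lyap}
\frac{d}{dt}\mathcal E+c\Big(\|(\rho,m)\|^2+\int\eta|\hat z|^2d\xi\Big)\le0.
\end{equation}
\end{prop}

\begin{proof}
We measure the dissipation by
$$D_1=\|m\|,\qquad D_2=\|\Lambda^{-1}W\|,\qquad D_3=\|\Lambda^{-2}\nabla\times h\|.$$
Expanding the square and using $\dv E=-\rho$, we find
\begin{equation}\label{D2}
\begin{split}
D_2^2&=\kappa^2\|\Lambda^{-1}\nabla\rho\|^2+2\kappa n_\infty\|\Lambda^{-1}\rho\|^2+n_\infty^2\|\Lambda^{-1}E\|^2\\
&\approx\|\rho\|^2+\|\Lambda^{-1}E\|^2.
\end{split}
\end{equation}
Also $D_3^2=\int\eta|\hat h|^2d\xi$, because $\dv h=0$. Since $\eta\le(1+|\xi|^2)^{-1}$, it follows that
\begin{equation}\label{D}
\|(\rho,m)\|^2+\int\eta|\hat z|^2d\xi\lesssim D_1^2+D_2^2+D_3^2.
\end{equation}

\textit{Step 1.} (Dissipation of $m$)

Define $\Phi$ by $\Phi''(n)=p'(n)/n$ and $\Phi(n_\infty)=\Phi'(n_\infty)=0$, so that $\Phi(n)\approx\rho^2$. The momentum equation in (\ref{EM}) can be written as
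$$\partial_tu+u\cdot\nabla u+\nabla\Phi'(n)+E+u\times B+u=0.$$
Multiply it by $m$, the continuity equation by $\frac12|u|^2+\Phi'(n)$, and the two Maxwell equations by $E$ and $h$. The sum is
$$\partial_te+\dv\Big\{\Big(\frac{|u|^2}2+\Phi'(n)\Big)m+E\times h\Big\}+\frac{|m|^2}{n}=0,$$
where $e=\Phi(n)+\frac12(n|u|^2+|E|^2+|h|^2)\approx|z|^2$. The flux belongs to $W^{1,1}(\R^3)$. Hence $\mathcal H=\int e\,dx\approx\|z\|^2$ satisfies
\begin{equation}\label{H}
\frac{d}{dt}\mathcal H+cD_1^2\le0.
\end{equation}

\textit{Step 2.} (Dissipation of $\rho$ and $E$)

Let $\mathcal K_1=\langle m,\Lambda^{-2}W\rangle$. By (\ref{sys}), $\partial_tW=-\kappa\nabla\dv m+n_\infty m+n_\infty\nabla\times h$, so $\|\Lambda^{-2}\partial_tW\|\lesssim D_1+D_3$. By (\ref{quad}), (\ref{bounds}) and (\ref{D2}),
$$\|\Lambda^{-1}F\|\le\|Q\|+\|R\|\lesssim\delta\|(\rho,m)\|\lesssim\delta(D_1+D_2).$$
The equation for $m$ now gives
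\begin{align*}
\frac{d}{dt}\mathcal K_1+D_2^2&=\langle\Lambda^{-1}(F-m-m\times B_\infty),\Lambda^{-1}W\rangle+\langle m,\Lambda^{-2}\partial_tW\rangle\\
&\le C\delta D_2^2+CD_1(D_1+D_2+D_3).
\end{align*}
Fix $\delta$ so that $C\delta\le1/4$. By Young's inequality,
\begin{equation}\label{K1}
\frac{d}{dt}\mathcal K_1+\frac12D_2^2\le CD_1(D_1+D_3).
\end{equation}

\textit{Step 3.} (Dissipation of $h$)

Let $\mathcal K_2=-\langle E,\Lambda^{-4}\nabla\times h\rangle$. The Maxwell equations in (\ref{sys}) are linear, and together with (\ref{D2}) they yield
\begin{equation}\label{K2}
\begin{split}
\frac{d}{dt}\mathcal K_2+D_3^2&=\|\Lambda^{-2}\nabla\times E\|^2-\langle\Lambda^{-2}m,\Lambda^{-2}\nabla\times h\rangle\\
&\le CD_2^2+D_1D_3.
\end{split}
\end{equation}

Put $\mathcal K=\mathcal K_1+\theta\mathcal K_2$, where $\theta>0$ is so small that $\theta C\le1/4$ for the constant in (\ref{K2}). Adding (\ref{K1}) to $\theta$ times (\ref{K2}) and applying Young's inequality to $D_1D_3$, we obtain
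$$\frac{d}{dt}\mathcal K+\frac14D_2^2+\frac\theta2D_3^2\le CD_1^2.$$
The operators $\Lambda^{-2}$ and $\Lambda^{-2}\nabla$ are bounded on $L^2$, so $|\mathcal K|\lesssim\|z\|^2$. For a small constant $\alpha>0$, the functional $\mathcal E=\mathcal H+\alpha\mathcal K$ is therefore comparable to $\|z\|^2$, and by (\ref{H}) it satisfies $\frac{d}{dt}\mathcal E+c(D_1^2+D_2^2+D_3^2)\le0$. In view of (\ref{D}), this proves (\ref{lyap}).
\end{proof}

\subsection{Optimal decay rate}
It remains to check the low-frequency hypothesis of Theorem \ref{thm1}. No decay is needed for this, because the force $F$ acts only on the damped component.

\begin{prop}\label{prop2}
For all $t\ge0$ and $0<\lambda\le1$,
\begin{equation}\label{low}
\|P_\lambda z(t)\|^2\lesssim\lambda^3\big(\|z_0\|_{L^1}^2+\|z_0\|^4\big).
\end{equation}
\end{prop}

\begin{proof}
Apply $P_\lambda$ to the four evolution equations in (\ref{sys}), and pair them with $\kappa P_\lambda\rho$, $P_\lambda m$, $n_\infty P_\lambda E$ and $n_\infty P_\lambda h$, respectively. All linear terms cancel except the friction, and we get
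\begin{multline*}
\frac12\frac{d}{dt}\Big(\kappa\|P_\lambda\rho\|^2+\|P_\lambda m\|^2+n_\infty\|P_\lambda(E,h)\|^2\Big)\\
=\langle P_\lambda F,P_\lambda m\rangle-\|P_\lambda m\|^2\le\frac14\|P_\lambda F\|^2.
\end{multline*}
For $|\xi|\le1$, (\ref{quad}) gives $|\hat F(\xi)|\lesssim\|Q\|_{L^1}+\|R\|_{L^1}\lesssim\|z\|\,\|(\rho,m)\|$. Moreover $|\hat z_0|\lesssim\|z_0\|_{L^1}$. Therefore
$$\|P_\lambda z(t)\|^2\lesssim\lambda^3\Big(\|z_0\|_{L^1}^2+\int_0^t\|z\|^2\|(\rho,m)\|^2d\tau\Big).$$
By (\ref{lyap}), both $\sup_\tau\|z(\tau)\|^2$ and $\int_0^\infty\|(\rho,m)\|^2d\tau$ are at most $C\|z_0\|^2$, which proves (\ref{low}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $I_1>0$. Note that $\|z_0\|_{L^1}\lesssim I_1$ and $\|z_0\|^2\lesssim I_0^2\le I_1$. By (\ref{bounds}) and (\ref{low}), Theorem \ref{thm1} applies to $f=z(t)$ with $M=CI_1$ for every $t\ge0$. Inserting (\ref{nash}) into (\ref{lyap}) gives
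$$\frac{d}{dt}\mathcal E+cI_1^{-4/3}\mathcal E^{5/3}\le0.$$
Fix $t$ with $\mathcal E(t)>0$. Then $\mathcal E>0$ on $[0,t]$, and there $(\mathcal E^{-2/3})'\ge\frac23cI_1^{-4/3}$. Since $\mathcal E(0)\lesssim I_1^2$, integration yields $\mathcal E(t)^{-2/3}\gtrsim I_1^{-4/3}(1+t)$. Consequently, for every $t\ge0$,
$$\|w(t)-w_\infty\|^2\approx\mathcal E(t)\lesssim I_1^2(1+t)^{-3/2},$$
which is (\ref{decay}).
\end{proof}

\section{Appendix}
For completeness we include the linear estimate \cite[Theorem 1.1]{XMK}. The proof is essentially the original one, with both frequency integrals evaluated by a dilation.

\begin{prop}
Let $\mu$ be continuous and positive on $\R^d\setminus\{0\}$, with $\mu(\xi)\approx|\xi|^{\sigma_1}$ near $0$ and $\mu(\xi)\approx|\xi|^{-\sigma_2}$ near infinity, where $\sigma_1,\sigma_2>0$. Let $1\le q,r\le2\le p\le\infty$, and set $a=\frac1q-\frac1p$ and $b=\frac1r-\frac1p$. Let $j,k,\ell$ be integers with $0\le j\le k$ and $\ell>db$; if $b=0$, then $\ell=0$ is also allowed. For $\phi\in\mathcal S(\R^d)$ and $t\ge0$,
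\begin{multline*}
\big\|\mathcal F^{-1}\big[|\xi|^ke^{-\mu t}|\hat\phi|\big]\big\|_{L^p}\\
\lesssim(1+t)^{-\frac{k-j+da}{\sigma_1}}\|\partial_x^j\phi\|_{L^q}+(1+t)^{-\frac{\ell-db}{\sigma_2}}\|\partial_x^{k+\ell}\phi\|_{L^r}.
\end{multline*}
\end{prop}

\begin{proof}
Put $T=1+t$. As $\mu$ is bounded, $e^{-\mu t}\lesssim e^{-\mu T}$. Hence $|\xi|^ke^{-\mu t}\lesssim|\xi|^jg_1+|\xi|^{k+\ell}g_2$, where
$$g_1=|\xi|^{k-j}e^{-cT|\xi|^{\sigma_1}},\qquad g_2=|\xi|^{-\ell}e^{-cT|\xi|^{-\sigma_2}}.$$
By dilation, $\|g_1\|_{L^{1/a}}=CT^{-(k-j+da)/\sigma_1}$ and $\|g_2\|_{L^{1/b}}=CT^{-(\ell-db)/\sigma_2}$, with $1/0=\infty$. The second norm is finite by the assumption on $\ell$. Since $\frac1{p'}=a+\frac1{q'}=b+\frac1{r'}$, the Hausdorff-Young and H\"older inequalities bound the left-hand side by a constant times
$$\|g_1\|_{L^{1/a}}\big\||\xi|^j\hat\phi\big\|_{L^{q'}}+\|g_2\|_{L^{1/b}}\big\||\xi|^{k+\ell}\hat\phi\big\|_{L^{r'}}.$$
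A second use of the Hausdorff-Young inequality finishes the proof.
\end{proof}

\end{document}
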